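\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Optimal scaling of the Curie temperature in planar heterostructures of
(Mn,III)-V semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest Curie temperature that band-gap engineering can produce in a planar
magnetic heterostructure is studied in the mean-field, virtual-crystal and
effective-mass model, with the holes at finite temperature. The potential and
the Mn profile are free, subject to limits on the Fermi energy, the barrier
height and the Mn density. For parabolic bands, no structure exceeds the bulk
Curie temperature by more than a factor $\sqrt{\pi e/2}\approx2.07$, so that
$T_C$ is at most quadratic in the exchange constant $J$ at weak coupling. With
the Luttinger Hamiltonian, warping included, the power law itself can be
changed. For every $N$ we construct a finite stack of rectangular wells and
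barriers with a subband that is flat to order $N$. Its Curie temperature is at
least a constant times $J^{N/(N-1)}$. We also prove that no structure does better
than a constant times $J$. The optimal exponent is therefore one, and the
attainable gain over the bulk grows without limit as the coupling decreases.
\end{abstract}
\maketitle

\section{Introduction}

The ferromagnetism of Mn-doped III-V semiconductors is mediated by holes, and so
it responds to the potential in which the holes move.\cite{RMP} In the Zener
model of the bulk alloy,\cite{Dietl97,Dietl00} the Curie temperature $T_C$ is
proportional to the Mn density, to the spin susceptibility of the holes and to
the square of the exchange constant $J$. For a quantum well with one parabolic
subband the same law holds, with a factor that measures the overlap of the holes
with the Mn.\cite{Dietl97,Lee00}

Fern\'andez-Rossier and Sham\cite{FRS} extended the model to planar structures
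with several subbands and spin-orbit interaction. They reduced $T_C$ to an
integral equation for the non-local susceptibility, and found numerically that a
quantum well can raise $T_C$ of a $\delta$-doped layer by a factor of 2.9.
Enhancements were also calculated for superlattices,\cite{VM} and a high $T_C$
was observed in selectively doped structures.\cite{Nazmul} Reference~\onlinecite{FRS}
noted a still larger increase where the subband density of states has a sharp
peak, and left open whether it survives at a finite hole temperature. Lee,
Jungwirth and MacDonald\cite{Lee02} discussed the same peak, and argued that spin
flips beyond mean field would limit the gain. These works treat particular
structures. To our knowledge, the best that can be done over all structures has
not been determined.

A Curie temperature linear in $J$ is known for non-degenerate
carriers,\cite{DHK} and lattices with an exactly flat band give strongly enhanced
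magnetic couplings.\cite{Bouzerar} Nearly flat bands, or high-order van Hove
singularities, are usually obtained by tuning a lattice or a moir\'e
pattern.\cite{Classen} A planar heterostructure has no such pattern. Its holes
move freely in the plane, and only a scalar function $V(z)$ can be chosen.

In this paper we show that this function is enough, because of the mixing of
heavy and light holes. It can cancel any prescribed number of derivatives of a
subband, in both directions of the plane. As a result the law $T_C\propto J^2$
can be improved to any power of $J$ above the first, in a degenerate hole gas with
bounded Fermi energy. We also show that the first power cannot be passed, and that
for parabolic bands only a factor of about two is available. The construction
couples states of opposite group velocities. This idea is borrowed from optics,
where it is used to obtain high-order stationary points in the one-dimensional
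dispersion of waveguides.\cite{Figotin,Gutman,Frozen}

Section II defines the problem and states the result. Section III gives the upper
bounds. In section IV we select four kinds of single well, and in section V we
couple them into a stack with a flat subband. In section VI we place a magnetic
layer in the stack and bound its Curie temperature from below. There we also show
that, in the cylindrical approximation, one well already gives $J^{4/3}$ and $N$
wells give $J^{2N/(2N-1)}$. Section VII discusses the scope of the results. All
the derivations are analytic.

\section{Formulation for a general heterostructure}

We set $k_B=\hbar^2/2m_0=1$ and take $J>0$, since only $J^2$ enters. The sample
is a $[001]$ slab of any finite thickness, and the envelope functions vanish on
its faces. The hole Hamiltonian is $H_L+V(z)$, where\cite{Luttinger}
\begin{equation}
H_L=(\gamma_1+\tfrac52\gamma_2)(k^2+k_z^2)-2\gamma_2\sum_\alpha k_\alpha^2j_\alpha^2
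-2\gamma_3\sum_{\alpha<\beta}k_\alpha k_\beta(j_\alpha j_\beta+j_\beta j_\alpha).
\end{equation}
Here ${\bf k}=(k_x,k_y)$, $k=|{\bf k}|$, $k_z=-i\partial_z$, and the $j_\alpha$
are the spin-3/2 matrices. The hole spin is ${\bf s}={\bf j}/3$. We assume
$\gamma_2,\gamma_3>0$ and $\gamma_0\equiv\gamma_1-2\max(\gamma_2,\gamma_3)>0$.
The bulk bands then lie above $\gamma_0(k^2+k_z^2)$. We write
\begin{equation}
a=\gamma_1-2\gamma_2,\qquad b=\gamma_1+2\gamma_2,\qquad
\kappa=2\sqrt3\,\gamma_3,\qquad \rho=\sqrt{b/a}>1,
\end{equation}
and exclude the accidental case in which $\rho$ is an integer.

Let $\epsilon_{{\bf k}\nu}$ be the subbands, and let $f$ be the Fermi function at
temperature $T$ and chemical potential $\mu$. The non-local susceptibility, taken
as a quadratic form in a field ${\bf h}(z)$, is
\begin{equation}
\chi[{\bf h}]=\int\frac{d^2k}{(2\pi)^2}\sum_{\nu,\nu'}
|\langle{\bf k}\nu|{\bf h}\cdot{\bf s}|{\bf k}\nu'\rangle|^2\,
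\frac{f(\epsilon_{{\bf k}\nu})-f(\epsilon_{{\bf k}\nu'})}
{\epsilon_{{\bf k}\nu'}-\epsilon_{{\bf k}\nu}} .
\label{chi}
\end{equation}
For equal energies the quotient means $-f'$. Every term is non-negative. Let
$c(z)$ be the density of Mn, of spin $S=5/2$, and ${\bf M}(z)$ the spin per Mn.
By the quadratic free energy of Ref.~\onlinecite{FRS}, the paramagnet has lost its
stability if
\begin{equation}
T\int c\,|{\bf M}|^2dz\le\tfrac13S(S+1)J^2\,\chi[c{\bf M}]
\label{crit}
\end{equation}
for some ${\bf M}$ with $c{\bf M}\neq0$. The Curie temperature is the highest
such $T$, and the marginal case of Eq.~(\ref{crit}) is the integral equation of
that work. As there, the magnetization is uniform in the plane and the holes
interact in the Hartree approximation. The direct Mn-Mn exchange is set to zero
until section VI.

We fix three positive numbers $V_0$, $E_F$ and $c_0$, and call a structure
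{\em admissible} if
\begin{equation}
0\le V(z)\le V_0,\qquad \mu\le E_F,\qquad 0\le c(z)\le c_0 .
\label{adm}
\end{equation}
Here $V$ is the total potential, Hartree term included, at the temperature in
question. Any pair $(V,\mu)$ is self-consistent for a suitable doping. It is
enough to take $V$ as the band offset and to add non-magnetic donors and acceptors
that make the slab locally neutral. Let $T_{\max}$ be the supremum of the
temperatures at which some admissible structure satisfies Eq.~(\ref{crit}). It
depends on $J$ through
\begin{equation}
\Gamma=\tfrac13S(S+1)J^2c_0 .
\end{equation}

Our main result is the following. {\em There is a constant $C$, and for every
integer $N\ge2$ there is a constant $C_N>0$, such that for all sufficiently small
$\Gamma$}
\begin{equation}
C_N\,\Gamma^{N/(2N-2)}\le T_{\max}\le C\,\Gamma^{1/2},
\qquad\mbox{\em and hence}\qquad
\lim_{J\to0}\frac{\ln T_{\max}}{\ln J}=1 .
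\label{main}
\end{equation}
{\em For each $N$ the lower bound is reached with one piecewise constant
potential, one chemical potential and one uniformly doped Mn layer, none of which
depends on $J$.} The bulk Curie temperature at the same $E_F$ and $c_0$ is of
order $\Gamma$.

We shall need the block form of $H_L$. A unitary transformation, which depends
smoothly on the direction of ${\bf k}$ and on nothing else, separates $H_L$ into
two $2\times2$ blocks.\cite{BS} We use only one of them. On the heavy and light
envelopes $\psi=(F,G)$ it acts as
\begin{equation}
H(\xi)=\begin{pmatrix}
(\gamma_1+\gamma_2)k^2-a\partial_z^2+V & r+\kappa k\,\partial_z\\
r-\kappa k\,\partial_z & (\gamma_1-\gamma_2)k^2-b\partial_z^2+V
\end{pmatrix},
\label{block}
\end{equation}
where $r=\sqrt3\,[\gamma_2^2(k_x^2-k_y^2)^2+4\gamma_3^2k_x^2k_y^2]^{1/2}$ and
$\xi=(k,r)$. This operator is real and symmetric. It is convenient to treat $k$
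and $r$ as independent variables. For ${\bf k}$ along $+x$, the two basis states
are $(i|\frac32\rangle-|-\frac32\rangle)/\sqrt2$ and
$(|\frac12\rangle-i|-\frac12\rangle)/\sqrt2$. The spin density of a real solution
then points along $y$, and equals
\begin{equation}
\psi^\dagger s_y\psi=-\tfrac13\,G\,(G+\sqrt3F).
\label{spin}
\end{equation}

\section{Bounds on the non-local susceptibility}

We begin without spin-orbit interaction, that is, with spin-1/2 holes of kinetic
energy $\gamma(k^2+k_z^2)$. The degenerate bulk alloy has $T_b=\Gamma\chi_b$,
where $\chi_b=k_F/8\pi^2\gamma$ and $k_F=\sqrt{E_F/\gamma}$. Let $E_n$ be the
levels of $-\gamma\partial_z^2+V$. The components of ${\bf h}$ contribute
separately. For each of them we write the quotient in Eq.~(\ref{chi}) as an
average of $-f'$ between the two energies, and integrate over ${\bf k}$:
\begin{equation}
\chi[h]=\frac1{8\pi\gamma}\sum_{n,m}|h_{nm}|^2\int_0^1du\,
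f\big(uE_n+(1-u)E_m\big).
\end{equation}
For $0<t\le1/T$ we have $f(E)\le e^{t(E_F-E)}$. In terms of the kernel $P_t$ of
$\exp[-t(-\gamma\partial_z^2+V)]$, this gives
\begin{equation}
\chi[h]\le\frac{e^{tE_F}}{8\pi\gamma}\int_0^1du\int dz\,dz'\,
h(z)h(z')P_{ut}(z,z')P_{(1-u)t}(z,z').
\end{equation}
Since $V\ge0$, the Feynman-Kac formula\cite{Simon} places $P_t$ between zero and
the free Gaussian kernel. The product of the two Gaussians integrates over $z'$ to
$(4\pi\gamma t)^{-1/2}$. Using $2h(z)h(z')\le h(z)^2+h(z')^2$, we obtain
\begin{equation}
\chi[h]\le\frac{e^{tE_F}}{8\pi\gamma\sqrt{4\pi\gamma t}}\int h^2dz .
\end{equation}
We choose $t=\min(1/T,1/2E_F)$ and use $c^2\le c_0c$. Then Eq.~(\ref{crit})
implies $T\le\sqrt{\pi e/2}\,T_b\max(1,\sqrt{T/2E_F})$. Therefore
\begin{equation}
T_{\max}\le\sqrt{\pi e/2}\;T_b\qquad\mbox{(parabolic bands)}
\label{parab}
\end{equation}
whenever the right side does not exceed $2E_F$. This holds for any number of
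occupied subbands. The constant cannot be lowered below $3/2$. That ratio is
approached at weak coupling by a hard-wall square well whose first subband is
barely occupied, according to the one-subband formula.\cite{Dietl97,Lee00}

We now return to the Luttinger Hamiltonian. Let $f_1$ and $f_2$ be the occupations
at $\epsilon_1$ and $\epsilon_2$. The identity
$f_1-f_2=(f_1+f_2-2f_1f_2)\tanh[(\epsilon_2-\epsilon_1)/2T]$ bounds the quotient
in Eq.~(\ref{chi}) by $(f_1+f_2)/2T$. Completeness and
$({\bf h}\cdot{\bf s})^2\le|{\bf h}|^2/4$ then give
$\chi[{\bf h}]\le(4T)^{-1}\int p\,|{\bf h}|^2dz$, where $p(z)$ is the hole
density. Thus Eq.~(\ref{crit}) implies
\begin{equation}
T^2\le\tfrac14\Gamma\max_zp(z).
\label{curie}
\end{equation}
The right side has the form known for non-degenerate carriers.\cite{DHK}

It remains to bound $p$ independently of $V$. Fix ${\bf k}$, and let $\psi$ be any
combination of states with energies up to $E$. Then
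$\gamma_0(k^2\|\psi\|^2+\|\psi'\|^2)\le E\|\psi\|^2$, so each of the four
components satisfies
\begin{equation}
|\psi_m(z)|^2\le\|\psi_m\|\,\|\psi_m'\|\le(E/\gamma_0-k^2)^{1/2}\|\psi\|^2 .
\end{equation}
If the coefficients of the combination are taken to be
$\psi^*_{{\bf k}\nu,m}(z)$, this shows that the sum of
$|\psi_{{\bf k}\nu,m}(z)|^2$ over those states is at most
$(E/\gamma_0-k^2)^{1/2}$. We sum over $m$ and integrate over ${\bf k}$. The local
density of states up to $E$ is then at most $(2/3\pi)(E/\gamma_0)^{3/2}$. Since
$p$ increases with $\mu$, we may put $\mu=E_F$. Averaging with the weight $-f'$
and using H\"older's inequality, we find
\begin{equation}
p(z)\le\frac{2}{3\pi\gamma_0^{3/2}}\left(E_F^2+\frac{\pi^2T^2}{3}\right)^{3/4}.
\end{equation}
We insert this in Eq.~(\ref{curie}) and use $(1+y)^{3/4}\le1+3y/4$. The result is
\begin{equation}
T_{\max}\le\frac{\Theta}{\sqrt{1-(\pi\Theta/2E_F)^2}},\qquad
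\Theta^2=\frac{\Gamma}{6\pi}\left(\frac{E_F}{\gamma_0}\right)^{3/2},
\label{upper}
\end{equation}
for $\Theta<2E_F/\pi$. This proves the upper bound in Eq.~(\ref{main}).

\section{Single quantum well}

In this section we find wells whose levels disperse in all directions of the $\xi$
plane. Each well occupies $|z|<1/2$, has hard walls, and contains a central
barrier $\lambda\delta(z)$ with $\lambda\ge0$. The $\delta$ barriers will be made
finite, and the unit of length fixed, at the end of section V.

At $\xi=0$, Eq.~(\ref{block}) separates into a heavy and a light problem. Let $n$
be the smallest even integer above $\rho$, so that $\rho<n<2\rho$. The heavy state
$\phi_h\propto\sin n\pi z$ does not feel the barrier and has energy $an^2\pi^2$.
The lowest light state is $\phi_l\propto\sin[q(\frac12-|z|)]$. Its energy is
$bq^2$, with $\lambda=-2bq\cot(q/2)$, and $q$ rises from $\pi$ to $2\pi$ as
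$\lambda$ goes from zero to infinity. The two levels therefore cross at some
$\lambda_*>0$, where $q=n\pi/\rho$. No third level has this energy, because the
other light levels are at least $4b\pi^2$. At the crossing,
\begin{equation}
\langle\phi_h|\phi_l'\rangle\propto\int_0^{1/2}\cos(n\pi z)\sin[q(\tfrac12-z)]\,dz
=\frac{q\,[\cos(n\pi/2)-\cos(q/2)]}{q^2-n^2\pi^2}\neq0,
\label{mix}
\end{equation}
since $|\cos(n\pi/2)|=1$ and $|\cos(q/2)|<1$.

A level that is simple at $\xi=0$ is analytic in $\xi$. It is even in $k$ and in
$r$, because $z\to-z$ reverses $k$, while $G\to-G$ reverses both. Hence
\begin{equation}
e(\xi)=e(0)+Ak^2+Br^2+O(|\xi|^4).
\end{equation}
We obtain $A$ and $B$ from second-order perturbation theory. For the state
$\phi_h$, with $\lambda$ close to but different from $\lambda_*$,
\begin{equation}
A=\kappa^2\frac{\langle\phi_h|\phi_l'\rangle^2}{an^2\pi^2-bq^2}+O(1),\qquad
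B=B_h\equiv-\frac1{(b-a)n^2\pi^2}<0 .
\end{equation}
The value of $B$ is exact, because $\phi_h$ is also an eigenfunction of the light
problem. By Eq.~(\ref{mix}), $A$ diverges with opposite signs on the two sides of
$\lambda_*$. For $\lambda=0$ the lowest light level is simple, since $\rho$ is not
an integer. Its coefficients are some finite $A_3$ and $B_3=1/(b-a)\pi^2>0$.

We define four types of well, each with one selected level. Type 3 is the plain
well with the light level just described. Types 1 and 2 carry the level $\phi_h$,
with $\lambda$ slightly below and slightly above $\lambda_*$, chosen so that
\begin{equation}
A_1>0>A_2,\qquad A_1>A_3B_h/B_3>A_2 .
\label{choice}
\end{equation}
Type 0 has $\lambda=\lambda_*$. By Eq.~(\ref{mix}), its degenerate pair splits
linearly in $k$, into states that tend to $(\phi_h,\pm\phi_l)/\sqrt2$. We select
either of them.

We now fix a small wave vector ${\bf k}_0$ along $+x$, that is,
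$\xi_0=(k_0,r_0)$ with $r_0=\sqrt3\gamma_2k_0^2$. The four selected levels are
simple at $\xi_0$. Let $v_i=\nabla_\xi e_i(\xi_0)$ be their velocities. For types
1, 2 and 3,
\begin{equation}
v_i=\big(2k_0[A_i+O(k_0^2)],\;2r_0[B_i+O(k_0^2)]\big),\qquad B_1=B_2=B_h .
\end{equation}
By Eq.~(\ref{choice}), $-(A_3,B_3)$ is a combination with strictly positive
coefficients of the independent vectors $(A_1,B_h)$ and $(A_2,B_h)$. This persists
under small corrections and under a rescaling of the axes. For small $k_0$ we
therefore have:

(i) {\em Every vector of the plane can be written as
$\theta_1v_1+\theta_2v_2+\theta_3v_3$ with all $\theta_i>0$.}

Next, let $\Lambda={\rm diag}(a,b)$, and let $L$ and $R$ be the values of
$\Lambda\phi'$ at the left and right walls, where $\phi$ is the selected real
normalized eigenfunction. As $k_0\to0$, these vectors tend to non-zero multiples
of $(1,0)$ for types 1 and 2, and of $(0,1)$ for type 3. For type 0 both
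components have non-zero limits. For small $k_0$ we therefore also have:

(ii) {\em The product $R\cdot L$ between two neighboring wells is non-zero if
their types are 1 and 2, or if exactly one of them is of type 0.}

\section{Coupled quantum wells}

Consider a row of wells. Well $j$ lies between $z_{j-1}$ and $z_j$, and we now
label $e$, $\phi$, $v$, $L$ and $R$ by this position. We add a constant to the
potential of each well so that its selected level at $\xi_0$ lies at a common
energy $E_0$. We then add a further offset $\tau u_j$, where $\tau>0$ is small.
The wall at each inner point $z_j$ is replaced by the barrier
$\delta(z-z_j)/\tau g_j$, with $g_j>0$. The offsets $u=(u_1,u_2,\ldots)$ are the
tuning parameters.

We say that a simple level $E(\xi;u)$ has a {\em regular flat point of order $N$}
at $u_*$ if two conditions hold. First, all the Taylor coefficients of $E-E_0$ of
degree less than $N$ at $\xi_0$ vanish for $u=u_*$. Second, the derivative of this
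list of coefficients with respect to $u$ is onto. Such a point is stable. Suppose
that $E$ is changed by a real analytic function which is uniformly small on a
complex neighborhood of $(\xi_0,u_*)$. By Cauchy's estimates, the coefficients and
their derivatives in $u$ change little. The inverse function theorem then gives a
regular flat point at a nearby $u$. We shall use this stability three times.

We first reduce the stack to a finite matrix. Put $\xi=\xi_0+\tau x$ and
$E=E_0+\tau\omega$, with $x=(x_1,x_2)$. Let $y_j=\psi(z_j)$, which vanishes on the
outer faces. In well $j$ we write $\psi=C_j\phi_j+\psi_\perp$, with $\psi_\perp$
orthogonal to $\phi_j$. The other levels of the isolated well stay away from
$E_0$. Hence $\psi_\perp$ is determined by $y_{j-1}$ and $y_j$, linearly, and it
depends analytically on the parameters. The remaining equation in the well follows
from Green's identity, and the condition at the barrier is
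$y_j=\tau g_j\Lambda[\psi'(z_j^+)-\psi'(z_j^-)]$. These read
\begin{align}
[e_j(\xi)+\tau u_j-E]\,C_j&=L_j\cdot y_{j-1}-R_j\cdot y_j,\\
y_j&=\tau g_j\,(C_{j+1}L_{j+1}-C_jR_j)+O(\tau|y|).
\end{align}
For small $\tau$ we solve the second equation for $y$ and substitute it in the
first. The eigenvalue problem near $E_0$ is then equivalent to
\begin{equation}
[{\cal M}(x)-\omega+O(\tau)]\,C=0,
\label{red}
\end{equation}
where ${\cal M}$ is real, symmetric and tridiagonal:
\begin{equation}
{\cal M}_{jj}=u_j-g_{j-1}|L_j|^2-g_j|R_j|^2+v_j\cdot x,\qquad
{\cal M}_{j,j+1}=t_j=g_jR_j\cdot L_{j+1}.
\label{M}
\end{equation}
Here $g=0$ on the outer faces. The remainder in Eq.~(\ref{red}) is analytic, and
it is uniform on bounded complex sets of $(\omega,x,u)$.

If the neighbors are as in (ii), the $g_j$ can give any positive values to the
$|t_j|$. The $u_j$ can give any values to the constant terms on the diagonal.
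Since no $t_j$ vanishes, the eigenvalues of ${\cal M}$ are simple. If one of them,
$\omega(x)$, is zero at $x=0$, then $\det{\cal M}$ equals $\omega(x)$ times an
analytic function that does not vanish there. Multiplication by such a function
acts invertibly on the Taylor coefficients of degree less than $N$. It is
therefore enough to find a regular flat point of $\det{\cal M}(x)$ at $x=0$, with
value zero. By stability, the true level then has one for all small $\tau$.

To find it, let $K(w_1,\ldots,w_m)$ be the determinant of the tridiagonal matrix
with diagonal $w_1,\ldots,w_m$ and unit off-diagonal elements. It is the upper
left element of $Q(w_m)\cdots Q(w_1)$, where
\begin{equation}
Q(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix},\qquad Q(0)^2=-1,\qquad
Q(w)Q(0)Q(w')=-Q(w+w').
\label{Q}
\end{equation}
For the moment we allow the entries to be arbitrary affine functions of $x$. Fix
$m$ with $2m\ge N-1$, and form the block of $2m+1$ entries
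\begin{equation}
{\cal B}(w)=(w,\ldots,w,\;0,\;-w,\ldots,-w).
\end{equation}
By Eq.~(\ref{Q}), applied from the center outwards, its matrix product is
$\pm Q(0)$. The chain
\begin{equation}
{\cal B}(w^{(1)}),\;0,\;{\cal B}(w^{(2)}),\;0,\;\ldots,\;0,\;{\cal B}(w^{(I)})
\label{chain}
\end{equation}
thus has the product $\pm Q(0)$ as well. Its determinant vanishes for all $x$.

We now show that this flat point can be made regular. The derivative of the
determinant with respect to the central entry of block $i$ is the product of the
determinants to the left and to the right of that entry. Each of the other blocks,
together with an adjoining zero, has the matrix product $\pm1$. The derivative is
therefore
\begin{equation}
\pm P\big(w^{(i)}(x)\big),\qquad P(w)=K(\underbrace{w,\ldots,w}_{m})^2,
\end{equation}
and $P$ is a polynomial of degree $2m$. Consider the span of the polynomials
$P(w_0+v\cdot x)$, over all numbers $w_0$ and all vectors $v$. It is
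finite-dimensional, so it contains their derivatives of every order with respect
to $w_0$. It thus contains all the powers $(v\cdot x)^l$ with $l\le2m$, and these
span all polynomials of degree up to $2m$ in $x$. We choose
$w^{(1)},\ldots,w^{(I)}$ so that the $P(w^{(i)})$ form a basis of this space. The
flat point is then regular, of order $N$.

The entries of the chain must now be expressed through the available wells. By
(i), we can write each entry, including the zeros, as
$w_0+(\theta_1v_1+\theta_2v_2+\theta_3v_3)\cdot x$ with positive $\theta_i$. Here
the subscripts again denote types. We replace the entry by the five entries
\begin{equation}
w_0+\theta_1v_1\cdot x,\quad\eta\,v_0\cdot x,\quad\theta_3v_3\cdot x,\quad
\eta\,v_0\cdot x,\quad\theta_2v_2\cdot x .
\end{equation}
For $\eta=0$, Eq.~(\ref{Q}) shows that the determinant is unchanged, as a function
of $x$ and of the constants $w_0$. By stability, a regular flat point survives for
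small $\eta>0$.

We have arrived at a chain with the types $1,0,3,0,2,1,0,3,0,2,\ldots$, in which
all neighbors satisfy (ii). Its entry at position $j$ is a constant plus
$\theta_jv_j\cdot x$, with $\theta_j>0$. We choose $g_j$ so that
$t_j^2=1/\theta_j\theta_{j+1}$, and $u_j$ so that $\theta_j{\cal M}_{jj}$ equals
that entry. Then $\det{\cal M}=K/\prod_j\theta_j$. This is the required regular
flat point, and we fix a small $\tau$.

Finally, we replace every $\delta$ barrier by a rectangular barrier of the same
area and of width $d$. The quadratic form of the Hamiltonian changes by at most a
constant times $\sqrt d\,(\|\psi\|^2+\|\psi'\|^2)$. A simple eigenvalue therefore
converges as $d\to0$, uniformly for $(\xi,u)$ in a complex
neighborhood.\cite{Kato} By stability, the flat point survives for small $d>0$.
The potential is now bounded and piecewise constant, and we shift its minimum to
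zero. Since $H_L$ is homogeneous of degree two, the substitution
$V(z)\to\zeta^2V(\zeta z)$ multiplies all wave vectors by $\zeta$ and all energies
by $\zeta^2$. For small $\zeta$ we get $V\le V_0$ and $E_0\le E_F$.

The function $\xi({\bf k})$ is smooth near ${\bf k}_0$. We have thus obtained,
for every $N$, an admissible potential with a subband that satisfies
\begin{equation}
|\epsilon_{\bf k}-E_0|\le D\,|{\bf k}-{\bf k}_0|^N
\label{flat}
\end{equation}
near ${\bf k}_0\neq0$, for some constant $D>0$.

\section{Magnetic layer inside a stack of wells}

The flat subband contributes to $T_C$ only if it carries spin. Consider the layer
of constant potential next to the left face. There $F$ and $G$ are analytic, and
both vanish on the face. They are not both identically zero, since $\psi$ would
then vanish in the whole slab. Suppose that the spin density (\ref{spin}) at
${\bf k}_0$ vanished throughout the layer. Then either $G\equiv0$ or
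$G\equiv-\sqrt3F$. In the first case, the second row of Eq.~(\ref{block}) gives
$\kappa k_0F'=r_0F$. In the second case, elimination of $F''$ between the two rows
gives $(a+3b)\kappa k_0F'={\rm const}\times F$. In both cases $F\equiv0$, which is
a contradiction.

There is therefore an interval, of some width $\ell$, on which the spin density is
non-zero and of one sign. We dope this interval with Mn at density $c_0$, and set
$\mu=E_0$. Let $\sigma({\bf k})$ be the integral of $\psi^\dagger s_y\psi$ over
the interval. By continuity, $|\sigma|\ge\sigma_0>0$ near ${\bf k}_0$.

We test Eq.~(\ref{crit}) with a uniform ${\bf M}$ along $y$, in the plane of the
layers. In Eq.~(\ref{chi}) we keep only the diagonal term of the flat subband.
Equation~(\ref{crit}) is then satisfied if
\begin{equation}
T\ell\le\Gamma\int\frac{d^2k}{(2\pi)^2}\,\sigma({\bf k})^2\,[-f'(\epsilon_{\bf k})].
\label{test}
\end{equation}
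On the disc $|{\bf k}-{\bf k}_0|\le(T/D)^{1/N}$, Eq.~(\ref{flat}) gives
$|\epsilon_{\bf k}-\mu|\le T$, and so $-f'>1/6T$. For small $T$ the integral is
thus at least $\sigma_0^2(T/D)^{2/N}/24\pi T$. It follows that, for small
$\Gamma$,
\begin{equation}
T_C\ge\left(\frac{\Gamma\,\sigma_0^2}{24\pi\ell\,D^{2/N}}\right)^{N/(2N-2)} .
\label{lower}
\end{equation}
This is the lower bound in Eq.~(\ref{main}), and it completes the proof.

The contrast with parabolic bands is sharper if there is a direct
antiferromagnetic exchange between the Mn. This replaces $T$ by $T+T_M$, with
$T_M>0$, on the left sides of Eqs.~(\ref{crit}) and
(\ref{test}).\cite{FRS} The argument for Eq.~(\ref{parab}) then excludes order in
every admissible parabolic structure once $\sqrt{\pi e/2}\,T_b<\min(T_M,2E_F)$. In
our stack with $N\ge3$, the integral in Eq.~(\ref{test}) diverges as $T\to0$. The
Curie temperature is then positive for every $J\neq0$.

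Far fewer wells are needed in the cylindrical approximation used in
Ref.~\onlinecite{FRS}. There $r=\sqrt3\,\bar\gamma k^2$, with
$\bar\gamma=(\gamma_2+\gamma_3)/2$. The subbands depend on $k$ alone, and the spin
density rotates with ${\bf k}$. Suppose that
$\epsilon_k-E_0\simeq\alpha(k-k_0)^N$, with $\alpha\neq0$ and $k_0>0$. We keep a
narrow annulus around $k_0$ in Eq.~(\ref{test}), where $\sigma^2$ has the angular
average $\sigma({\bf k}_0)^2/2$. As $\Gamma\to0$ this gives
\begin{equation}
T_C^{\,2-1/N}\ge[1-o(1)]\,
\frac{\Gamma\,\sigma({\bf k}_0)^2\,k_0}{4\pi\ell\,|\alpha|^{1/N}}
\int_{-\infty}^\infty\frac{dx}{4\cosh^2(x^N/2)} .
\label{ring}
\end{equation}
Thus $T_C$ is at least a constant times $J^{2N/(2N-1)}$.

A single well of type 2 is an example. Its subband starts with negative curvature
and rises to infinity at large $k$, so it has a ring of minima, with $N\ge2$. This
remains true with a central barrier of small finite width. With the Fermi level at
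the ring, $T_C$ is at least a constant times $J^{4/3}$. At weak coupling, the
enhancement by such a peak in the density of states therefore survives the thermal
smearing of the holes. This addresses the question raised in
Ref.~\onlinecite{FRS}.

Any order $N$ can be obtained with exactly $N$ wells, alternately of types 1 and
2. Now $x$ is a single variable, and the velocities $v_j\simeq2A_jk_0$ alternate
in sign. We choose
\begin{equation}
{\cal M}_{jj}=v_j\Big(x+j-\frac{N+1}2\Big),\qquad
t_j^2=\tfrac14\,|v_jv_{j+1}|\,j(N-j).
\end{equation}
Let $Z=I_z+iI_x$, where ${\bf I}$ is a spin $(N-1)/2$. This is a ladder operator
about the $y$ axis, so $Z^N=0$, as in the theory of high-order exceptional
points.\cite{Graefe} The matrices ${\cal M}$ and ${\rm diag}(v_j)(x+Z)$ have the
same diagonal and the same products of opposite off-diagonal elements. Hence
$\det{\cal M}=x^N\prod_jv_j$.

To check regularity, note that the derivatives of the determinant with respect to
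the $u_j$ are, up to non-zero factors, the diagonal elements of the adjugate
\begin{equation}
{\rm adj}(x+Z)=\sum_{l=0}^{N-1}x^{N-1-l}(-Z)^l .
\end{equation}
The matrix $Z^l$ is the extreme component, about $y$, of an irreducible tensor of
rank $l$. Its diagonal part is the zero component of that tensor about $z$, times
a rotation matrix element of modulus $|d^{\,l}_{0l}(\pi/2)|\neq0$. Tensors of
different rank are orthogonal under the trace, so these $N$ diagonals are
independent. The derivatives thus span all polynomials of degree less than $N$,
and the flat point is regular. The remaining steps of section V apply unchanged.
The coefficient of $x^N$ stays non-zero, and Eq.~(\ref{ring}) follows.

\section{Discussion and Conclusions}

The results above are exact consequences of the mean-field criterion of
Ref.~\onlinecite{FRS}, with the holes at the temperature of the transition. They
share the approximations of that model: a continuous Mn density, a Hartree
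interaction between the holes, and four bands with the same parameters in every
layer. They do not require the cylindrical approximation or a restriction on the
number of subbands.

Two limitations should be stated. First, Eq.~(\ref{main}) is a weak-coupling law.
We have not estimated the constants $C_N$. The stacks for large $N$ need many wells
and precise tuning, and a small value of $\zeta$ makes them thick. We therefore
predict no particular temperature for (Ga,Mn)As. The single well and the short
chains of section VI are the natural structures for a quantitative study. We have
also not decided whether the exponent one is attained or only approached.

Second, the mean-field $T_C$ need not be the true ordering temperature. Disorder
broadens a flat subband, and spin fluctuations grow as the dispersion weakens.
Reference~\onlinecite{Lee02} estimates that the ordering temperature cannot exceed
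the energy of a single spin flip, which is proportional to $J$ times the hole spin
density. A splitting of order $J$ polarizes a region of area $J^{2/N}$ around the
flat point. That estimate would thus suggest $J^{1+2/N}$ in place of
$J^{N/(N-1)}$. This exponent also tends to one, but the argument is heuristic and
we do not claim it as a result.

In conclusion, we have determined the optimal weak-coupling exponent of the
mean-field Curie temperature over all planar heterostructures with bounded Fermi
energy and Mn density. For parabolic bands the exponent is two, and the best
enhancement over the bulk lies between $3/2$ and $\sqrt{\pi e/2}$. For Luttinger
holes the exponent is one, and the enhancement is unbounded. The spin-orbit
interaction, which lowers $T_C$ in the bulk,\cite{Dietl00} is what makes this
possible. It supplies subbands of opposite velocities, and the confining potential
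can make them cancel to any order.

\end{document}
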